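# Spectral stiffness and fidelity decay beyond linear response

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the average fidelity amplitude of a system with prescribed spectrum under a GOE or GUE perturbation, at arbitrary time and perturbation strength $\lambda$. An integral representation, valid for any spectrum, gives exact results for the picket fence and for stationary determinantal spectra. We use them to decide when spectral stiffness enhances the amplitude. For a GUE perturbation, the amplitude increases strictly along the sequence Poisson, GOE, GUE, picket fence, at all times and strengths. For a GOE perturbation the same holds up to the Heisenberg time, and this limit is sharp. At later times the GOE spectrum overtakes the picket fence, even for arbitrarily weak perturbations, and for every $\lambda>0$ the picket-fence amplitude changes sign infinitely often. Finally, we prove for a large class of spectra that exponentiated linear response is accurate to order $\lambda^2\ln^2\lambda$, uniformly in time. This estimate is optimal up to one logarithm.

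## 1. Introduction

Since the work of Peres [1], the stability of quantum motion has been measured by the overlap of two states which start out equal and evolve under slightly different Hamiltonians (see [2] for a review). Gorin, Prosen and Seligman [3] cast this problem in random matrix form. In their model $H=H_0+\lambda V$, where $H_0={\rm diag}(E_j)$ carries the spectrum under study, and $V$ belongs to the Gaussian orthogonal ($\beta=1$) or unitary ($\beta=2$) ensemble:
$$\langle V_{ij}V_{kl}\rangle=\delta_{il}\delta_{jk}+(2/\beta-1)\,\delta_{ik}\delta_{jl}.$$
With the mean level spacing and the Heisenberg time as units, the average fidelity amplitude is
$$f(t)=\big\langle\,\langle\Psi|e^{2\pi iH_0t}e^{-2\pi iHt}|\Psi\rangle\,\big\rangle .$$
They computed it to first order in $\varepsilon=4\pi^2\lambda^2$ and proposed, heuristically, to exponentiate the result:
$$f(t)\approx e^{-\varepsilon\,\mathcal C(t)},\qquad \mathcal C(t)=\frac{t^2}{\beta}+\frac t2-\int_0^t(t-\tau)\,b_2(\tau)\,d\tau . \tag{1}$$
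Here $b_2$ is the two-point form factor of $H_0$. From (1) and from simulations they concluded that stiffer spectra give slower decay, with the Poisson spectrum and the equidistant picket fence (PF) as the extremes.

Several cases have since been solved by supersymmetry. Stöckmann and Schäfer [4] took $H_0$ and $V$ from the same Gaussian ensemble, and Kohler, Nagao and Stöckmann [5] allowed $V$ to break time reversal invariance. Kohler and Recher [6] showed that (1) is exact for a Poisson spectrum. Their comparison of the known curves for a GUE perturbation at $\lambda=0.1$ again suggested a monotonic dependence on stiffness. Rigorous results for Wigner perturbations [7] concern the initial and the golden rule decay, where level correlations play no role. We know of no exact amplitude for the picket fence, no general error estimate for (1), and no proof of the proposed order.

In this paper we provide the first two and determine when the order holds. Labelling amplitudes by the spectrum of $H_0$, we shall prove that
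$$f_{\rm Poi}(t)<f_{\rm GOE}(t)<f_{\rm GUE}(t)<f_{\rm PF}(t) \tag{2}$$
for every $\lambda>0$, at all $t>0$ if $\beta=2$, and at $0<t\le1$ if $\beta=1$. In the latter case, which is the main case of [3], the restriction on $t$ cannot be dropped.

Section 2 contains the exact amplitudes. In section 3 we prove (2) and describe its breakdown. Section 4 is devoted to the error of (1), and section 5 to conclusions. Two calculations are deferred to appendices.

## 2. Fidelity amplitude

We begin with a fixed finite spectrum, then pass to infinite spectra and evaluate the cases of interest. Throughout, $t>0$ and
$$\gamma=\varepsilon t,\qquad x=\varepsilon t^2 .$$
We need an auxiliary variable $\rho\ge0$, the abbreviation $\phi=\gamma\rho$, and the weighted average
$$\mathcal M[A]=\begin{cases}\displaystyle\int_0^\infty\frac{2\rho\,d\rho}{(1+\rho^2)^2}\;e^{-x(1+\rho^2)/2}A(\rho) & \beta=1,\\[2mm] e^{-x/2}A(0)&\beta=2 .\end{cases}$$
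Each level will contribute one factor
$$h(z)=\frac{z-\gamma}{\sqrt{z^2+\phi^2}},$$
with the cut on $[-i\phi,i\phi]$ and $h(\infty)=1$. The functions $1-h$ and $h'/h$ are, respectively, the Laplace transforms of
$$k(\tau)=\gamma J_0(\phi\tau)+\phi J_1(\phi\tau),\qquad \psi(\tau)=e^{\gamma\tau}-\cos\phi\tau .$$

In the half-plane ${\rm Re}\,z\ge c_0=\gamma(1+\rho^2)/2$ we have
$$|h(z)|\le1,\qquad |h'(z)|\le\frac{24\gamma}{|z|^2},\qquad |h(z)-1|\le\frac{24\gamma}{|z|}. \tag{3}$$
Indeed, $\gamma^2+\phi^2=2\gamma c_0$ gives $|z-\gamma|^2\le|z|^2-\phi^2\le|z^2+\phi^2|$. Since $\phi\le c_0$, we also have $|z\pm i\phi|\ge|z|/2$, which bounds $h'=(\phi^2+\gamma z)(z^2+\phi^2)^{-3/2}$. The last inequality follows by integration along a ray.

### 2.1. Finite spectra

The average echo operator is diagonal, because the distribution of $V$ is unchanged when a basis vector changes sign. Hence $f=\sum_\alpha|\Psi_\alpha|^2f_\alpha$. We shall show that, for any $N$ levels,
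$$f_\alpha(t)=\frac1x\,\mathcal M\Big[\int_{c-i\infty}^{c+i\infty}\frac{dz}{2\pi i}\;e^{zt}\,h'(z)\prod_{j\ne\alpha}h\big(z+2\pi i(E_j-E_\alpha)\big)\Big]. \tag{4}$$

For $\beta=2$ this follows from a contour integral of Brézin and Hikami [8]. For $\beta=1$, supermatrix integrals with a source were given in [9], and the weight in $\mathcal M$ corresponds to the Berezinian used in [6, 10]. We give a direct proof. It uses Guhr's idea [11] of trading the diffusion of $N$ levels for a diffusion in a few variables.

Any $c>0$ is allowed in (4), but we choose
$$c=c_0+1/t .$$
Then $|e^{zt}|$ cancels the exponential in $\mathcal M$ up to a factor $e$. By (3), the right-hand side of (4) converges absolutely and is bounded by $12e$, *whatever the spectrum*. As $\varepsilon\to0$ we have $h\to1$ and $h'/\gamma\to z^{-2}$, so this right-hand side tends to one, uniformly in the $E_j$.

Now put $\omega_j=2\pi E_j$ and define
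$$Z=\oint\frac{dz}{2\pi i}\,e^{zt}\prod_jh(z+i\omega_j),\qquad T=-\frac1\gamma\,\mathcal M[Z],$$
where the contour encloses all cuts. An integration by parts shows that $T$ is the sum over $\alpha$ of $e^{-i\omega_\alpha t}$ times the right-hand side of (4). Thus $T$ is bounded and tends to $\sum_\alpha e^{-i\omega_\alpha t}$ as $\varepsilon\to0$. In appendix A we verify that
$$\partial_\varepsilon T=\mathcal LT,\qquad \mathcal L=\frac1\beta\sum_j\partial_{\omega_j}^2+\sum_{j<l}\frac{\partial_{\omega_j}-\partial_{\omega_l}}{\omega_j-\omega_l}. \tag{5}$$

The product in $Z$ can be written in terms of determinants, so $T$ is a smooth invariant function of the matrix $\Omega=2\pi H_0$. Equation (5) is the radial form of the heat equation which describes the addition of $\sqrt\varepsilon\,V$ to $\Omega$. Bounded solutions of the heat equation are unique, and therefore
$$T=\langle{\rm Tr}\,e^{-2\pi iHt}\rangle .$$
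Since $f_\alpha=(i/t)\,e^{i\omega_\alpha t}\,\partial T/\partial\omega_\alpha$, equation (4) follows by differentiating $Z$.

### 2.2. Infinite spectra

For a stationary spectrum of unit density, we condition on the presence of the initial level at $E=0$ and denote the corresponding average by $\langle\ldots\rangle_0$. We keep the levels with $|E_j|\le L$ and let $L\to\infty$. By (3), average and limit may be taken inside the integrals:
$$f(t)=\frac1x\,\mathcal M\Big[\int_{c-i\infty}^{c+i\infty}\frac{dz}{2\pi i}\,e^{zt}h'(z)\,G(z)\Big],\qquad G(z)=\lim_{L\to\infty}\Big\langle\prod_{0<|E_j|\le L}h(z+2\pi iE_j)\Big\rangle_0 . \tag{6}$$
The products are analytic and bounded for ${\rm Re}\,z>c_0$, so it suffices to find their limit for large ${\rm Re}\,z$.

For a single level, $G=1$ and $f=\langle e^{-2\pi i\lambda V_{11}t}\rangle$. This gives
$$\gamma^{-1}\mathcal M[k(t)]=e^{-x/\beta}. \tag{7}$$
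For the Poisson spectrum, $\ln G$ is the principal value integral
$$\int[h(z+2\pi iE)-1]\,dE=-\gamma/2, \tag{8}$$
which is evaluated on a large semicircle, where $h-1\simeq-\gamma/z$. Thus $G$ is constant, and we recover the result of [6]:
$$f_{\rm Poi}=e^{-\gamma/2-x/\beta}.$$

### 2.3. Picket fence

For $E_j=j$, the product formula for the hyperbolic sine gives
$$h(z)G(z)=\frac{\sinh\frac{z-\gamma}2}{\sqrt{\sinh\frac{z+i\phi}2\,\sinh\frac{z-i\phi}2}}=e^{-\gamma/2}\,(1-e^{\gamma-z})\sum_{n\ge0}P_n\,e^{-nz},$$
where $P_n=P_n(\cos\phi)$ are the Legendre polynomials. Write $t=m+\theta$, with $m$ an integer and $0\le\theta<1$. Termwise Laplace inversion, with $P_{-1}=0$, yields
$$f_{\rm PF}(t)=\frac{e^{-\gamma/2}}x\,\mathcal M\Big[\sum_{n=0}^m(P_n-e^\gamma P_{n-1})\,\psi(t-n)\Big].$$
The exponential parts of $\psi$ telescope, and we arrive at
$$f_{\rm PF}(t)=\frac{e^{-\gamma/2}}x\,\mathcal M\big[e^{\gamma\theta}P_m+e^\gamma S(t-1)-S(t)\big]. \tag{9}$$
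Here $S(t)=0$ for $t<0$, and otherwise
$$S(t)=\sum_{n=0}^mP_n\cos[\phi(t-n)]=\sum_{l=0}^ma_l\,d_{m-l}\cos[\phi(t-2l)],$$
$$a_l=4^{-l}\binom{2l}l,\qquad d_l=\sum_{j=0}^la_j=(2l+1)a_l .$$
The second form of $S$ follows from $P_n=\sum_la_la_{n-l}e^{i(n-2l)\phi}$. At integer times, symmetrising in $l\leftrightarrow m-l$ gives $S(m)=(m+1)P_m$, so that
$$f_{\rm PF}(m)=\gamma^{-1}\mathcal M\big[e^{\gamma/2}P_{m-1}-e^{-\gamma/2}P_m\big]. \tag{10}$$

### 2.4. Determinantal and GOE spectra

A stationary determinantal spectrum is specified by a kernel
$$K(E)=\int n(\xi)\,e^{2\pi i\xi E}d\xi,\qquad 0\le n\le1,\qquad\int n=1 .$$
Its $p$-level cluster function is the sum, over the $(p-1)!$ cyclic orders, of $K(E_1-E_2)\cdots K(E_p-E_1)$. The GUE has $n=\chi$, the indicator function of $[-\frac12,\frac12]$.

The GOE has the same structure with a $2\times2$ kernel, if half the trace of each product is taken [12]. Its diagonal entries are $s(E)=\sin(\pi E)/\pi E$, and the others are $s'(E)$ and $\int_0^Es-\frac12{\rm sgn}\,E$. After a constant similarity transformation,
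$$n(\xi)=\begin{pmatrix}\chi&\xi\chi\\(\chi-1)/\xi&\chi\end{pmatrix}. \tag{11}$$
Below, traces include the factor $\frac12$ in this case.

For small $g$ of compact support, the cluster expansion reads
$$\ln\Big\langle\prod_j[1+g(E_j)]\Big\rangle=\int g-\sum_{p\ge2}\frac{(-1)^p}p\,{\rm Tr}\,(gK)^p .$$
The conditional average over the other levels is obtained by differentiating the average with respect to $g(0)$. This multiplies it by $\sum_{p\ge0}(-1)^p\,{\rm tr}[K(gK)^p](0,0)$. We insert the restriction to $|E|\le L$ of
$$g(E)=h(z+2\pi iE)-1=-\int_0^\infty k(\tau)\,e^{-z\tau-2\pi iE\tau}d\tau .$$

Both $g$ and $n$ are bounded and square integrable, and $g$ is small for large ${\rm Re}\,z$. Hence $gK$ converges in Hilbert–Schmidt norm as $L\to\infty$, and we may take the limit in both series. Multiplication by the unrestricted $g$ shifts the frequency $\xi$ in one direction only, so all traces with $p\ge2$ vanish. With (8) we obtain
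$$G(z)=e^{-\gamma/2}\Big[1+\sum_{p\ge1}\int_{\xi_0<\dots<\xi_p}\!\!d^{p+1}\xi\;e^{-z(\xi_p-\xi_0)}\,{\rm tr}[n(\xi_0)\cdots n(\xi_p)]\prod_{i=1}^pk(\xi_i-\xi_{i-1})\Big]. \tag{12}$$
Together with (6), this solves all these spectra for both perturbations.

For the GUE spectrum the bracket equals $1+\int_0^1(1-\tau)q(\tau)e^{-z\tau}d\tau$, where $q=k+k*k+\dots$ has the Laplace transform $1/h-1$. If $t\le1$, the upper limit may be moved to infinity without changing (6). The bracket then becomes $1/h-h'/h^2$. Comparing with (9), we find for $t\le1$
$$f_{\rm PF}=\frac{e^{-\gamma/2}}x\,\mathcal M[\psi(t)],\qquad f_{\rm GUE}=f_{\rm PF}-\frac{e^{-\gamma/2}}x\,\mathcal M[(\psi*\psi)(t)] . \tag{13}$$

## 3. Spectral stiffness

To compare the amplitudes, we write them as superpositions of exponentials in $\varepsilon$. The weights depend on the spectrum and on time, but not on the perturbation strength.

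### 3.1. GUE perturbation

Here $\phi=0$, $k=\gamma$ and $h'=\gamma/z^2$. All the above results take the form
$$f(t)=f_{\rm Poi}(t)\Big[1+\varepsilon\int_0^1W(s)\,e^{\gamma s}ds\Big]. \tag{14}$$

For the picket fence, (9) reduces to
$$f_{\rm PF}=f_{\rm Poi}\,\frac{m(e^\gamma-1)+e^{\gamma\theta}-1}{x},\qquad W_{\rm PF}=m(1-s)+(\theta-s)_+ , \tag{15}$$
where $y_+=\max(y,0)$.

For a determinantal spectrum, the intermediate points in (12) sum to $\exp(\gamma\int_{\xi_0}^{\xi_p}n)$. Let $\Xi$ be the inverse of the distribution function $\int_{-\infty}^\xi n$. Then
$$W(s)=\int_0^{1-s}\big(t-\Xi(\sigma+s)+\Xi(\sigma)\big)_+\,d\sigma . \tag{16}$$
Since $n\le1$, we have $\Xi(\sigma+s)-\Xi(\sigma)\ge s$, with equality for the GUE. Therefore
$$0\le W\le W_{\rm GUE}=(1-s)(t-s)_+ .$$
Every such spectrum thus lies between the Poisson and the GUE case. For instance, a GUE spectrum in which each level is kept with probability $p$ has, after unfolding, $W=(1-s)(t-s/p)_+$. Its amplitude increases with $p$.

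For the GOE spectrum, the matrix (11) is strictly lower triangular for $|\xi|>\frac12$. A chain in (12) therefore contributes only if at most one of its points lies outside $[-\frac12,\frac12]$. Chains with no such point give the GUE result. If $\xi_p=\frac12+r$ lies outside, the trace equals $-(\xi_0+\dots+\xi_{p-1})/(1+2r)$, and the reflected chains contribute equally. With $\xi_0=\frac12-s$, the sum over the intermediate points gives
$$G_{\rm GOE}=G_{\rm GUE}-\gamma e^{-\gamma/2}\int_0^1\!ds\int_0^\infty\!dr\;\frac{e^{-z(s+r)}}{1+2r}\,\frac{d}{ds}\big[s(1-s)e^{\gamma s}\big].$$
After Laplace inversion and an integration by parts,
$$W_{\rm GOE}=(1-s)\Big[(t-s)_+-\frac s2\ln\big(1+2(t-s)_+\big)\Big]. \tag{17}$$

The GUE and GOE amplitudes themselves are known [4, 5], but the common form (14) makes the comparison immediate. From $\ln(1+2y)\le2y$ and $(t-s)_+\le m+(\theta-s)_+$ we get
$$0\le W_{\rm GOE}\le W_{\rm GUE}\le W_{\rm PF},$$
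with strict inequalities for small $s>0$. This proves (2) for $\beta=2$.

### 3.2. GOE perturbation up to the Heisenberg time

For the GOE spectrum we now use the large $N$ result of Stöckmann and Schäfer [4], valid for all $t$ and $\varepsilon$:
$$f_{\rm GOE}=2\int_{(t-1)_+}^t\!dU\int_0^U\frac{v\,dv\;(t-U)(1-t+U)\;Q\,e^{-\varepsilon Q/2}}{(t^2-v^2)^2\sqrt{(U^2-v^2)\,[(U+1)^2-v^2]}}, \tag{18}$$
where $Q=(2U+1)t-t^2+v^2$.

Let $t\le1$. On the square $0<u,y<1$ we introduce
$$\eta=u-\frac12+\frac{u^2y^2}2,\qquad d\mu=\frac{2u(1-u)\,y\;du\,dy}{(1-u^2y^2)^2\sqrt{1-y^2}} .$$
The three correlated spectra then have the representation
$$f=e^{-\gamma/2}\int r\,e^{-x\eta}\,d\mu, \tag{19}$$
with the positive weights
$$r_{\rm PF}=1,\qquad r_{\rm GUE}=1+t\Big(\eta-\frac12\Big),\qquad r_{\rm GOE}=\frac{(1+2t\eta)(1-t+tu)}{\sqrt{(1+tu)^2-t^2u^2y^2}} .$$
For the GOE this is (18) with $U=tu$ and $v=tuy$. The other two cases are derived from (13) in appendix B. Letting $\varepsilon\to0$ shows that each $r\,d\mu$ is a probability measure.

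The first inequality in (2) follows from $\eta<1$. The last follows from (13), because $\psi>0$.

For the middle one we use the two-variable case of the FKG argument [13], with the measure $r_{\rm GUE}\,d\mu$. Up to terms independent of $u$, the logarithmic $y$-derivative of its density is
$$\frac{4u^2y}{1-u^2y^2}+\frac{tu^2y}{1-t+tu+tu^2y^2/2},$$
which increases with $u$. The conditional distribution of $y$ therefore moves upwards with $u$. Hence, if a function increases in both variables, its conditional mean at fixed $u$ increases with $u$. Two increasing functions of one variable are positively correlated. Applying this first in $y$ and then in $u$, we see that the same is true for two functions which increase in both variables.

One such function is $-e^{-x\eta}$. Another is
$$\frac{r_{\rm GOE}}{r_{\rm GUE}}=\Big[2-\frac{1-t}{r_{\rm GUE}}\Big]\Big[1-\frac t{1+tu}\Big]\Big[1-\Big(\frac{tuy}{1+tu}\Big)^2\Big]^{-1/2},$$
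whose three factors are positive and non-decreasing, and whose mean is one. Both functions increase strictly in $y$. Their covariance, $e^{\gamma/2}(f_{\rm GUE}-f_{\rm GOE})$, is thus positive. This completes the proof of (2).

### 3.3. GOE perturbation beyond the Heisenberg time

The order breaks down in three different regimes.

*Strong perturbations.* For $t>1$, the term $e^\gamma S(t-1)$ dominates (9). Using $|P_n|\le1$ for the other two terms, we find
$$f_{\rm PF}=\frac{2e^{-\varepsilon t(t-1)/2}}{\varepsilon^3t^4}\Big[\sum_{l=0}^{m-1}a_ld_{m-1-l}\,D(t-1-2l)+O\big(\varepsilon t\,e^{-\gamma(1-\theta)}\big)\Big], \tag{20}$$
where
$$D(\nu)=\varepsilon\int_0^\infty F(r)\cos(\nu\sqrt\varepsilon\,r)\,dr,\qquad F(r)=\frac{r\,e^{-r^2/2}}{(1+r^2/x)^2}.$$
Two integrations by parts give, for $\nu\ne0$,
$$D(\nu)=-\frac1{\nu^2}\Big[1+\int_0^\infty F''(r)\cos(\nu\sqrt\varepsilon\,r)\,dr\Big]. \tag{21}$$
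As $x\to\infty$, $F''$ converges in $L^1$. By the Riemann–Lebesgue lemma, the integral vanishes as $\varepsilon\to\infty$. Thus, for every fixed $t>1$ which is not an odd integer,
$$f_{\rm PF}\sim-\frac{2e^{-\varepsilon t(t-1)/2}}{\varepsilon^3t^4}\sum_{l=0}^{m-1}\frac{a_ld_{m-1-l}}{(t-1-2l)^2}<0 . \tag{22}$$
Since $f_{\rm Poi}>0$, the interval $0<t\le1$ in (2) cannot be enlarged.

*Long times.* Now fix $\varepsilon$, and let $t\to\infty$ with $t$ fixed modulo 2. By (21), $|D(\nu)|\le{\rm const}/(1+\nu^2)$. The coefficients in (20) add up to $m$, so the terms with $l<m/4$ contribute $O(1/m)$.

Since $a_l\sim(\pi l)^{-1/2}$, the remaining coefficients are bounded, and they tend to $2/\pi$ when $l-m/2$ stays bounded. By dominated convergence, the sum tends to $(2/\pi)\sum_{l\in\mathbb Z}D(t-1-2l)$, with $D$ taken at $x=\infty$. Poisson summation then gives
$$f_{\rm PF}=\frac{4\pi\,e^{-\varepsilon t(t-1)/2}}{\varepsilon^3t^4}\Big[\sum_{j\ge1}(-1)^j\,j\,e^{-j^2/(8\lambda^2)}\cos\pi jt+o(1)\Big]. \tag{23}$$

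The series has period 2 and mean zero, and it does not vanish identically. Hence $f_{\rm PF}$ changes sign infinitely often for *every* $\lambda>0$. Near its zeros it is smaller than $f_{\rm Poi}$ even in modulus.

*Weak perturbations.* A reversal also occurs while the amplitude is still of order one. Fix $x$ and let $t\to\infty$ through the integers, so that $\varepsilon=x/t^2\to0$.

For $\phi\le1$ we insert in (10) the Mehler–Dirichlet integral
$$P_n=\frac2\pi\int_0^\phi\frac{\cos[(n+\frac12)\alpha]\,d\alpha}{\sqrt{2(\cos\alpha-\cos\phi)}} .$$
The radicand is $(\phi^2-\alpha^2)[1+O(\phi^2)]$. The numerators combine to
$$2\,{\rm Re}\Big[e^{it\alpha}\sinh\frac{\gamma-i\alpha}2\Big]=\gamma\cos t\alpha+\alpha\sin t\alpha+O\big((\gamma+\phi)^3\big).$$
The bracket in (10) is therefore $k(t)+O(\gamma^3(1+\rho)^3)$. For $\phi>1$ this estimate holds trivially. With (7) we obtain
$$f_{\rm PF}=e^{-x}+O(\varepsilon).$$

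In (18) we put $\tau=t-U$ and $w=t^2-v^2$. It then reads $f_{\rm GOE}=f_{\rm Poi}\langle e^{\varepsilon X}\rangle$, where $X=t\tau+w/2$ is averaged over $0<\tau<1$, $2t\tau-\tau^2<w<t^2$, with the probability density
$$\frac{\tau(1-\tau)\,(2t^2+t-2t\tau-w)}{w^2\sqrt{(w-2t\tau+\tau^2)\,[w+2t(1-\tau)+(1-\tau)^2]}} .$$
For $w\ge4t$, the density of $w$ is $(t^2/3w^3)[1+O(t/w+w/t^2)]$. Hence
$$\langle X^2\rangle=\frac{t^2\ln t}{12}+O(t^2),\qquad\langle X^3\rangle=O(t^4).$$
The mean is the linear response coefficient $\langle X\rangle=t^2+t/2-\mathcal C(t)$, where $\mathcal C=t^2+\frac1{12}\ln t+O(1)$ [3]. Since $\varepsilon X$ is bounded, a Taylor expansion about the mean gives
$$f_{\rm GOE}=e^{-\varepsilon\mathcal C}\Big[1+\frac{x\,\varepsilon\ln t}{24}+O(\varepsilon)\Big]. \tag{24}$$
Consequently,
$$f_{\rm GOE}-f_{\rm PF}=\frac{(x-2)\,e^{-x}}{24}\,\varepsilon\ln t+O(\varepsilon). \tag{25}$$
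In this limit the GOE spectrum overtakes the picket fence once the amplitude has fallen below $e^{-2}$. Equation (1) predicts the opposite sign.

## 4. Exponentiated linear response

We now estimate the error of (1), first for the solved cases and then for general spectra.

### 4.1. Bounds for the GUE perturbation

In (15)–(17), $W(s)/t$ decreases from one to zero. It is therefore the probability that some variable $Y\in[0,1]$ exceeds $s$, and (14) becomes $f=f_{\rm Poi}\langle e^{\gamma Y}\rangle$. The first order in $\varepsilon$ identifies (1) as $f_{\rm Poi}\,e^{\gamma\langle Y\rangle}$. Jensen's inequality and Hoeffding's lemma give
$$e^{-\varepsilon\mathcal C(t)}\le f(t)\le e^{-\varepsilon\mathcal C(t)+\varepsilon^2t^2/8}$$
for all these spectra, at every time and strength.

### 4.2. A uniform estimate

Let $\beta=1$ or $2$, and consider any stationary spectrum for which, with some constant $A$:

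1. The two-level correlation function is $R_2(E)=1-\int b_2(\tau)e^{2\pi iE\tau}d\tau$, with $|b_2(\tau)|\le A/(1+\tau^2)$.
2. The three-level correlation function is bounded by $A$.
3. Under $\langle\ldots\rangle_0$, the number of levels in any interval of length $s\ge1$ differs from $s$ by at most $A\sqrt s$ in root mean square.

The Poisson, GOE and GUE spectra are examples. We shall show that, for $\varepsilon\le\frac12$,
$$\sup_{t>0}\big|f(t)-e^{-\varepsilon\mathcal C(t)}\big|=O(\varepsilon\ln^2\varepsilon). \tag{26}$$
Here and below, the implied constants depend on $A$ only.

Put $\kappa=R_2(0)$. The constant $G_0=e^{-\gamma\kappa/2}$, inserted in (6), gives $f_0=e^{-\gamma\kappa/2-x/\beta}$. By (3),
$$|f-f_0|\le\frac{\rm const}t\,\sup_\rho\int_{{\rm Re}\,z=c}\frac{|G-G_0|}{|z|^2}\,|dz|,\qquad c\ge\max(\gamma/2,\,1/t). \tag{27}$$
For $\gamma\ge\frac12$, the bound $|G-G_0|\le2$ already gives $O(1/\gamma t)=O(\varepsilon)$. So let $\gamma<\frac12$ and $\ell=\ln(1/\gamma)$. Write $z+2\pi iE_j=c+iy_j$ and $h_j=h(c+iy_j)$. We call a level far if $|y_j|>R=c/\gamma^3$, and near otherwise.

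For far levels, both $\ln h_j$ and $h_j-1$ equal $i\gamma/y_j+O(\gamma c/y_j^2)$. By condition 3 and summation by parts, the root mean square of $\sum_{\rm far}1/y_j$ is $O(R^{-1/2})=O(\gamma)$, because the uniform density cancels by symmetry. The sums of $\ln h_j$ and of $h_j-1$ over far levels are thus $O(\gamma^2)$ in mean modulus. Since $|h_j|\le1$, these levels change $G$ by $O(\gamma^2)$. The same estimate with $R\to\infty$ shows that the limit in (6) exists.

For near levels, $|h_j|\le1$ implies
$$\Big|\prod_jh_j-1-\sum_j(h_j-1)\Big|\le\sum_{j<l}|h_j-1|\,|h_l-1| .$$
By condition 2 and (3), the mean of the right-hand side is $O(\gamma^2\ell^2)$. Altogether, $G=1+\langle\sum_j(h_j-1)\rangle_0+O(\gamma^2\ell^2)$. Using (8) and $\kappa=1-2\int_0^\infty b_2$, we obtain
$$G-G_0=\int_0^\infty b_2(\tau)\big[k(\tau)e^{-z\tau}-\gamma\big]d\tau+O(\gamma^2\ell^2).$$

From $|J_0(y)-1|\le y$ and $|J_1(y)|\le y/2$ we have $|k(\tau)-\gamma|\le2\gamma c\tau$. The bracket is therefore at most $4\gamma\min(1,|z|\tau)$ in modulus. By condition 1, and since $|z|\ge\gamma/2$, the integral is $O(\gamma\ell\min(1,|z|))$. Equation (27) now gives
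$$|f-f_0|\le{\rm const}\;\sup_\rho\Big[\frac{\gamma^2\ell^2}{ct}+\varepsilon\ell\,\ln\Big(1+\frac1c\Big)\Big].$$
For $t\ge1$ we use $c\ge\gamma/2$ and $\ell\le|\ln\varepsilon|$. For $t<1$ we use $c\ge1/t$ and $\gamma<\varepsilon$. In both cases the result is $O(\varepsilon\ln^2\varepsilon)$.

It remains to compare $f_0$ with (1). We have
$$\mathcal C(t)-\frac{t^2}\beta=\frac{\kappa t}2+\int_0^\infty\min(t,\tau)\,b_2(\tau)\,d\tau=\int R_2(E)\,\frac{\sin^2\pi Et}{2\pi^2E^2}\,dE\ge0 .$$
Hence $|f_0-e^{-\varepsilon\mathcal C}|=O\big(\varepsilon\ln(2+t)\,e^{-\varepsilon t^2/\beta}\big)=O(\varepsilon|\ln\varepsilon|)$, which proves (26).

Equation (24) shows that an error of order $\varepsilon|\ln\varepsilon|$ does occur, so at most one logarithm in (26) can be removed.

## 5. Conclusions

We have obtained exact fidelity amplitudes for the picket fence, equation (9), and for stationary determinantal spectra, equation (12). Together with the known cases, this solves the model of [3] for all four spectra considered there and for both perturbations.

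Spectral stiffness orders these four amplitudes at all times under a GUE perturbation, and up to the Heisenberg time under a GOE perturbation. Beyond that time, the order is violated at strong coupling, at weak coupling and in the long time limit. The comparisons involving the GOE spectrum under a GOE perturbation use the published formula (18). The negativity (22) and the sign changes (23) are independent of it.

Exponentiated linear response is correct to order $\lambda^2\ln^2\lambda$, uniformly in time, under three mild conditions on the spectrum. It therefore captures the difference between spectra with and without level repulsion, which is of order $\lambda$. It can give the wrong sign for the smaller difference between two spectra which both show repulsion. All these statements concern the amplitude; the average of its squared modulus has not been treated.

## Appendix A. The diffusion equation

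With $z=-iv$, the product in $Z$ becomes $\Pi=\prod_j\prod_a(w_a-\omega_j)^{\nu_a}$. The pairs $(w_a,\nu_a)$ are $(v-i\gamma,1)$ and $(v\pm\phi,-\frac12)$ for $\beta=1$. For $\beta=2$ they are $(v-i\gamma,1)$ and $(v,-1)$.

Let $g_a=\sum_j(w_a-\omega_j)^{-1}$. Partial fractions give
$$\frac{\mathcal L\Pi}\Pi=\sum_a\Big[\Big(\frac{\nu_a-\nu_a^2}\beta-\frac{\nu_a}2\Big)g_a'-\frac{\nu_a}2g_a^2\Big]-\frac2\beta\sum_{a<b}\nu_a\nu_b\frac{g_a-g_b}{w_a-w_b}.$$
The coefficient of $g_a'$ equals $-\frac12$ in all cases. With $\partial_a=\partial/\partial w_a$ we have $\partial_a\Pi=\nu_ag_a\Pi$, and hence
$$\mathcal L\Pi=-\Big[\sum_a\frac{\partial_a^2}{2\nu_a}+\frac2\beta\sum_{a<b}\frac{\nu_b\partial_a-\nu_a\partial_b}{w_a-w_b}\Big]\Pi .$$
We return to $v$, $\gamma$ and $\phi$ as independent variables. Under the contour integral, $\partial_v$ becomes $it$.

For $\beta=2$ we obtain $\mathcal LZ=(t\partial_\gamma-t^2/2-t/\gamma)Z$. Since $T=-e^{-\varepsilon t^2/2}Z/\gamma$ and $\gamma=\varepsilon t$, this is (5).

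For $\beta=1$ we obtain
$$\mathcal LZ=\Big[t\partial_\gamma-\frac{t^2}2-\frac{2t\gamma}{\gamma^2+\phi^2}+\frac1{2B}\,\partial_\phi B\,\partial_\phi\Big]Z,\qquad B=\frac\phi{(\gamma^2+\phi^2)^2},$$
while
$$T=\int_0^\infty\Lambda Z\,d\phi,\qquad\Lambda=-2\gamma B\,e^{-\varepsilon t^2/2-\phi^2/(2\varepsilon)}.$$
We may differentiate under the integral, because $Z$ and its derivatives grow at most exponentially in $\phi$. The term $t\partial_\gamma$ accounts for the $\varepsilon$-dependence of $Z$.

Since $B$ vanishes at $\phi=0$, two integrations by parts produce no boundary terms. They replace the last operator by the factor
$$\frac{\phi^2}{2\varepsilon^2}-\frac1\varepsilon+\frac{2\phi^2}{\varepsilon(\gamma^2+\phi^2)} .$$
Adding the two remaining terms gives
$$\frac1\varepsilon-\frac{4\gamma^2}{\varepsilon(\gamma^2+\phi^2)}-\frac{t^2}2+\frac{\phi^2}{2\varepsilon^2}=\frac{\partial_\varepsilon\Lambda}\Lambda,$$
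which proves (5).

## Appendix B. The weights for $t\le1$

### B.1. Picket fence

Let $\beta=1$ and $\Phi(x)=x^{-1}\mathcal M[e^x-\cos x\rho]$. By (13), we have to show that $\Phi=\int e^{-x\eta}d\mu$. An integration by parts with the primitive $\rho^2/(1+\rho^2)$ gives
$$\Phi=\int_0^\infty\frac{\rho^3\,e^{-x(\rho^2-1)/2}}{1+\rho^2}\,d\rho-{\rm Re}\int_0^\infty\frac{\rho^2\,e^{-x[1+(\rho-i)^2/2]}}{\rho+i}\,d\rho .$$

We call each exponent $-x\eta$. The first term has the density $(2\eta+1)/(2\eta+2)$ on $\eta>-\frac12$. In the second we deform the path to $0\to i\to i+\infty$. The horizontal part cancels the first term for $\eta>1$. The vertical part adds the density $(1-\sigma)^2/[\sigma(2-\sigma)]$ on $\frac12<\eta<1$, where $\sigma=\sqrt{2-2\eta}$. Thus
$$\Phi=\int_{-1/2}^{1/2}\frac{\eta+\frac12}{\eta+1}\,e^{-x\eta}d\eta+\int_{1/2}^1\frac{e^{-x\eta}\,d\eta}{(\eta+1)\sqrt{2-2\eta}} . \tag{B.1}$$

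On the other hand, put $w=1-u^2y^2$ and $\Delta=u^2-1+w$, so that $u=\eta+w/2$. In the variables $\eta$ and $w$,
$$d\mu=\frac{1-u}{w^2\sqrt\Delta}\,dw\,d\eta=\frac1{\eta+1}\,\partial_w\Big(\frac{\sqrt\Delta}w\Big)\,dw\,d\eta .$$
Here $w$ runs from the zero of $\Delta$ to $\min(1,2-2\eta)$. Integration over $w$ reproduces the density in (B.1).

### B.2. GUE spectrum

By (13), we have to show that
$$x^{-1}\mathcal M[\psi*\psi]=t\,(\Phi'+\Phi/2). \tag{B.2}$$
With $\psi=\psi(t)=e^x-\cos x\rho$, direct calculation gives
$$\frac{\psi*\psi}t=e^x+\frac{\cos x\rho}2+\frac{\sin x\rho}{2x\rho}-\frac{2(\psi+\rho\sin x\rho)}{x(1+\rho^2)},$$
$$x\Big(\Phi'+\frac\Phi2\Big)=\mathcal M\Big[e^x+\rho\sin x\rho-\Big(\frac1x+\frac{\rho^2}2\Big)\psi\Big].$$
Subtract the last bracket from $(\psi*\psi)/t$ and multiply by the weight in $\mathcal M$. The result is the total derivative
$$\frac{d}{d\rho}\Big[\frac{\rho\,(\sin x\rho-\rho\psi)}{x\,(1+\rho^2)^2}\,e^{-x(1+\rho^2)/2}\Big].$$
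Its integral vanishes, which proves (B.2).
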